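\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\A}{{\cal A}}
\newcommand{\C}{{\cal C}}
\newcommand{\U}{{\cal U}}
\newcommand{\Z}{{\cal Z}}
\newcommand{\tr}{{\rm tr}}
\newcommand{\Ric}{{\rm Ric}}
\newcommand{\area}{{\rm area}}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}{\medskip\noindent{\it Proof. }}
\newcommand{\done}{\hfill$\Box$\medskip}

\begin{document}

\begin{titlepage}
\vspace{.3in}
\begin{center}
{\large\bf Survival of a Closed Universe from a Single Patch}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{.4in}

Which newborn universes survive the backreaction of their own fluctuations? Mersini-Houghton argued from a perturbed homogeneous model that gravity keeps the initial patches of high vacuum energy and crushes the rest. Here I prove a selection rule of this kind in full general relativity, for universes with the topology of the three-sphere. This topology is excluded from the no-crunch theorems of Barrow--Tipler and Kleban--Senatore. No symmetry is assumed, the fluctuations may have any amplitude, and matter need only obey the weak energy condition. If an initially expanding universe ever contains one patch of size $\A>16\pi/\Lambda$, where $\A$ measures the area needed to cut the patch, then it can never recollapse. A flat ball with a radius of $2.31$ de Sitter radii is enough. The threshold cannot be lowered below the de Sitter horizon area $12\pi/\Lambda$, which is its exact value for antipodally symmetric universes. The proof introduces a measure of the size of space, shows that it is the area of a single connected minimal surface, and follows it along mean curvature flow. The second part describes the survivors. If the flow continues forever and the strong energy condition holds, their size grows at exactly the de Sitter rate.
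\end{titlepage}

\section{The Puzzle of Survivor and Terminal Universes}

A closed universe can die young. Vacuum energy drives it outward, matter and gravitational waves pull it back, and if the pull prevails there is no inflation and no later history. A theory of initial conditions therefore has to say which of the universes that it produces will last.

Mersini-Houghton \cite{mh}, building on work with Holman \cite{hm}, proposed that this competition is what selects our initial state from the landscape. In her treatment, long-wavelength massive modes are added to the Wheeler--DeWitt equation of a homogeneous patch. Patches whose vacuum energy exceeds the backreaction of the modes become `survivor' universes and the others are `terminal'. She identifies the dividing line with the coincidence of a black hole horizon and the de Sitter horizon. The fluctuations enter that analysis at quadratic order, however, and a fluctuation which can crush a universe is not small. Does a selection rule remain when the whole nonlinear backreaction is kept?

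The rigorous results that I know of stop short of this question. Wald \cite{wald} proved that a closed universe survives when $\Lambda$ is large compared with its curvature, but he assumed exact homogeneity. The stability theorems \cite{stab} need data close to a known expanding solution. Barrow and Tipler \cite{bt} and Kleban and Senatore \cite{ks} allow arbitrary inhomogeneity and rule out a global crunch, but only for topologies that admit no metric of positive scalar curvature. Mirbabayi \cite{mir} showed that incompressible surfaces of positive genus then grow exponentially, and the approach to de Sitter space has been established in $2+1$ dimensions and for symmetric spacetimes \cite{csv}.

In those topologies even the smallest $\Lambda$ prevents a crunch, so nothing is selected. Selection needs a topology in which both fates occur. The basic example is $S^3$, which is also the topology of the usual no-boundary and tunneling wavefunctions. For this case Kleban and Senatore suggested that a large enough diameter should prevent recollapse, assuming that the scalar curvature controls the Ricci tensor \cite[Sec.~3]{ks}. As we shall see, diameter does not work in general. The purpose of this paper is to find a notion of size that does.

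\section{Which Patches Survive?}

Spacetime will be smooth and globally hyperbolic, with Cauchy surfaces diffeomorphic to $M=S^3$. A {\it slice} is any smooth spacelike Cauchy surface. It has future unit normal $n$, metric $g$, scalar curvature $R$, extrinsic curvature $k$ and mean curvature $K=\tr\,k$, with $K>0$ for expansion. The only assumption on matter is that, for every unit timelike $n$,
\begin{equation}
G_{\mu\nu}n^\mu n^\nu=\Lambda+8\pi G\rho,\qquad \rho\ge0,\quad\Lambda>0.
\label{wec}
\end{equation}
This holds for dust, radiation and gravitational waves. It also holds for canonical scalar fields on a landscape, wherever $8\pi G\,V(\phi)\ge\Lambda$.

Call a universe {\it terminal} if every slice has in its future a slice with $K\le0$ everywhere, and a {\it survivor} otherwise. A universe that ends in a crushing big crunch \cite{es} is terminal. A survivor may still contain black holes.

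For a region $E$ of a slice, let $P(E)$ be the area of its boundary. I will say that the slice {\it contains a patch of size $\A$} if there is a probability measure $\mu$, absolutely continuous with respect to volume, such that
\begin{equation}
P(E)\ \ge\ 2\A\,\min\{\mu(E),\,1-\mu(E)\}\qquad\mbox{for all }E.
\label{patch}
\end{equation}
The patch is the support of $\mu$. If $\mu$ is the normalized volume of a domain, one may take for $\A$ half the product of its volume and its Neumann Cheeger constant, whatever the geometry outside. The isoperimetric inequalities of the sphere and of the ball \cite{mazya} give $\A=4\pi a^2$ for a round $S^3$ of radius $a$, and $\A=\pi r^2$ for a flat ball of radius $r$. Condition (\ref{patch}) persists if the metric is enlarged, however irregularly.

\head{Theorem 1 (Friedmann inequality).} {\it Let $\Sigma_-,\Sigma,\Sigma_+$ be slices, each in the causal future of the one before. Suppose that $K\ge c$ on $\Sigma_-$ and $K\le c$ on $\Sigma_+$ for some constant $c$. If $\Sigma$ contains a patch of size $\A$, then}
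\begin{equation}
\Big(\Lambda-\frac{c^2}{3}\Big)\A\ \le\ 16\pi.
\label{main}
\end{equation}

Nothing is assumed about the expansion of $\Sigma$ itself, and (\ref{wec}) is needed only between $\Sigma_-$ and $\Sigma_+$.

\head{The Selection Rule.} {\it Suppose that $K\ge0$ on a slice $\Sigma_-$, and that $\Sigma_-$ or some later slice $\Sigma$ contains a patch of size $\A$ with}
\begin{equation}
\Lambda>\frac{16\pi}{\A}.
\label{rule}
\end{equation}
{\it Then the universe is a survivor. If moreover $K\ge\sqrt{3\Lambda}$ on $\Sigma_-$, as happens near a crushing big bang, then every slice in the future of $\Sigma$ has a point at which $H=K/3$ is positive and}
\begin{equation}
H^2\ \ge\ \frac{\Lambda}{3}-\frac{16\pi}{3\A}.
\label{hubble}
\end{equation}

The first statement is Theorem 1 with $c=0$. For the second, put $K_*^2=3\Lambda-48\pi/\A$. If $K<K_*$ on a later slice, then Theorem 1 applies with some $0\le c<K_*$, and (\ref{main}) fails. For a round slice the right side of (\ref{hubble}) is $\Lambda/3-4/(3a^2)$, to be compared with $\Lambda/3-1/a^2$ from the Friedmann equation.

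Three observations lead to the proof.

{\bf i.} Diameter and volume cannot replace $\A$. A thin capped cylinder of any length has $R>6\Lambda$. Any such metric is a moment of time symmetry for dust, at which $\partial_tK=\Lambda-4\pi G\rho<0$, so the whole universe turns from expansion to contraction.

{\bf ii.} Areas do respond to $\Lambda$. Mirbabayi \cite{mir} noticed that under mean curvature flow the Hamiltonian constraint bounds the growth of a minimal surface in terms of the integral of $R$ over it. He used surfaces held open by topology, and $S^3$ has none. A natural substitute is the min-max width, the largest area that a surface must reach in sweeping across space, as in work on Ricci flow \cite{cm,mn12}.

{\bf iii.} The ordinary width fails too. It is unbounded among metrics with $R>6\Lambda$ \cite{mont}, because a sweepout can be forced through many small necks at once. We need a width that counts one connected surface at a time. Liokumovich and Maximo \cite{lm} bounded the components of a sweepout when $R$ is positive. Our slices obey no curvature bound, and we need an exact formula that can be differentiated in time. The definition below borrows the idea of a tangle from graph theory \cite{rs}.

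\section{How Large is an Inhomogeneous Universe?}

This section concerns only a Riemannian metric $g$ on $M=S^3$. Regions are sets of finite perimeter modulo null sets, and the distance between $E$ and $F$ is the volume of $E\triangle F$. The space $\C_w=\{E:P(E)\le w\}$ is compact, $P$ is lower semicontinuous, and \cite{maggi}
\begin{equation}
P(E\cap F)+P(E\cup F)\le P(E)+P(F).
\label{sub}
\end{equation}

\subsection{The Waist}

In a large space, every surface of modest area has a small side and a large side. To make this precise, define a {\it labelling of order $w$} to be a continuous map $\ell:\C_w\to\mathbb Z_2$ such that $\ell(M)=1$ and
\begin{equation}
\ell(F\setminus E)=\ell(F)+\ell(E)\quad\mbox{if }E\subset F\mbox{ and }P(E)+P(F)\le w.
\label{add}
\end{equation}
In particular $\ell(\emptyset)=0$ and $\ell(M\setminus E)=1+\ell(E)$. A labelling restricts to one of any lower order. The {\it waist} $W(g)$ is the supremum of the orders of all labellings.

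\head{Lemma 1.} {\it (a) $W(g)$ is finite. (b) If $g'\ge\lambda g$, then $W(g')\ge\lambda W(g)$. (c) If $g$ contains a patch of size $\A$, then $W(g)\ge\A$. In particular $W(g)>0$.}

\pf (a) A continuous family of caps of bounded perimeter joins $\emptyset$ to $M$, and $\ell$ cannot change along it.

(b) We have $P_{g'}\ge\lambda P_g$. So a labelling of order $w$ for $g$ restricts to one of order $\lambda w$ for $g'$.

(c) For $w<\A$, let $\ell(E)$ be the integer nearest to $\mu(E)$. By (\ref{patch}), $|\mu(E)-\ell(E)|\le P(E)/2\A<1/2$, so $\ell$ is continuous. For a pair as in (\ref{add}), the number $\mu(F\setminus E)=\mu(F)-\mu(E)$ lies within $w/2\A<1/2$ of $\ell(F)-\ell(E)$. This gives (\ref{add}). \done

Fix a labelling of order $w$. Call $E$ {\it regular} if $\partial E$ is smooth and each of its components has area at most $w$. The total area may be larger. Each component $T$ separates $S^3$, and exactly one of its two sides, $B(T)$, has label $0$. The sum of indicator functions
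\[
1_E+\sum_{T\subset\partial E}1_{B(T)}\pmod 2
\]
has no jumps, so it is a constant, which I denote by $\hat\ell(E)$.

\head{Lemma 2.} {\it For regular regions the following hold. (a) If any two components of $\partial E$ and $\partial F$ are equal or disjoint, then $\hat\ell(E\triangle F)=\hat\ell(E)+\hat\ell(F)$. (b) $\hat\ell$ is constant along a smooth isotopy through regular regions. (c) If $P(E)\le w$, then $\hat\ell(E)=\ell(E)$.}

\pf Part (a) follows by adding the defining sums. Part (b) holds because $\ell$ is continuous, so that each $B(T)$ is carried along by the isotopy.

For (c), use induction on the number of components. With none or one, the claim follows from the definition. Otherwise choose an innermost component, bounding a connected region $B$ that contains no other, and put $E'=E\triangle B$. Then $P(B)+P(E')=P(E)$, and $B$ lies in $E'$ or in $M\setminus E'$. Applying (\ref{add}) to that inclusion gives $\ell(E)=\ell(E')+\ell(B)$. By (a), $\hat\ell$ obeys the same relation. \done

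\subsection{The Waist is a Single Minimal Surface}

A minimal surface here is smooth, closed and embedded, but not necessarily connected. Call a smooth metric {\it generic} if no closed immersed minimal surface has a Jacobi field and the areas of the connected minimal surfaces are rationally independent. Such metrics are dense. For them, distinct minimal surfaces have distinct areas, and only finitely many of Morse index at most one lie below any area bound \cite[Sec.~3]{mmn}.

Let $\Z^t$ be the space of boundaries $\partial E$ with $P(E)<t$, regarded as cycles mod 2. Convergence in $\Z^t$ means flat convergence together with convergence of area. The regions themselves form a double cover $\U^t\to\Z^t$. I will use two results from min-max theory.

The first is the Morse theory of Marques, Montezuma and Neves \cite[Thm.~3.5, Prop.~3.6, Claims 3.7 and 3.8]{mmn}, which rests on Zhou's multiplicity one theorem \cite{zhou}. For generic $g$ and any $w_*>0$, there are $s<w_*<t$, arbitrarily close to $w_*$, for which the groups $H_j=H_j(\Z^t,\Z^s;\mathbb Z_2)$ are as follows.
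\begin{itemize}
\item[(M0)] If no minimal surface of index at most one has area $w_*$, then $H_1=0$.
\item[(M1)] If a stable minimal surface $S$ has area $w_*$, then $H_1=0$ and the point $S$ represents a nonzero class in $H_0$.
\item[(M2)] If a minimal surface $S$ of index one has area $w_*$, then $H_1$ is generated by a path $\Phi_v(S)$, $-1\le v\le1$. Here $\Phi_v$ is a smooth family of diffeomorphisms, which can at the same time be taken arbitrarily $C^1$-close to the identity.
\end{itemize}
The second is an interpolation lemma. It combines the discrete interpolation of Pitts and Zhou \cite[App.~A]{zz} with \cite[Prop.~3.2]{mn21}, which joins the discrete steps continuously.
\begin{itemize}
\item[(I)] If $w<t$, then any two sufficiently close regions in $\C_w$ are joined by a path in $\U^t$.
\end{itemize}

\head{Proposition 3.} {\it For a generic metric, $W(g)$ is the area of a connected minimal surface of index at most one.}

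\pf Put $w_*=W(g)$ and suppose the claim is false. Then either (M0) applies, or the surface $S$ in (M1) or (M2) is disconnected. In the latter cases let $E_*$ be a region with boundary $S$.

Choose $s$ and $t$ so close to $w_*$ that no other minimal surface of index at most one has area in $[s,t]$. Since $S$ is disconnected, we can also arrange that every component of $S$, and in case (M2) of each $\Phi_v(S)$, has area below $s$. As $s<W(g)$, there is a labelling $\ell$ of order $s$. Fix $w\in(w_*,t)$. We will construct a labelling of order $w$, which contradicts the definition of $W$.

{\it Step 1. Two regions of $\U^s$ joined by a path in $\U^t$ have the same label.} Choosing the side with label $0$ gives a continuous section of the double cover over $\Z^s$. The cover and this section define a class $\xi\in H^1(\Z^t,\Z^s;\mathbb Z_2)$. Its value on a path with ends in $\Z^s$ is found by lifting the path and adding the labels of its two ends. We must show that $\xi$ vanishes on $H_1$, which needs proof only in case (M2). There the regions $\Phi_v(E_*)$ are all regular, so Lemma 2(c) and 2(b) give
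\[
\ell(\Phi_{-1}E_*)=\hat\ell(\Phi_{-1}E_*)=\hat\ell(\Phi_{1}E_*)=\ell(\Phi_{1}E_*).
\]
Thus $\xi$ vanishes on the generator.

{\it Step 2. The extension.} Define $\ell'$ to be constant on each path component of $\U^t$, as follows. On a component that meets $\U^s$, use the value of $\ell$ there, which is unambiguous by Step 1.

In case (M1), the path component of $S$ in $\Z^t$ misses $\Z^s$. Its first homology is then a summand of $H_1$ and vanishes. So $E_*$ and $M\setminus E_*$ lie in two different components of $\U^t$, neither of which meets $\U^s$. Give these the values $\hat\ell(E_*)$ and $\hat\ell(M\setminus E_*)$. On all remaining components put $\ell'=0$.

By (I), $\ell'$ is continuous on $\C_w$, and $\ell'(M)=1$. Call a region {\it stable} if its boundary is empty or a stable minimal surface. A stable region in $\C_w$ has either perimeter below $s$ or boundary $S$. Therefore
\begin{equation}
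\mbox{every stable region in $\C_w$ is regular and has }\ell'=\hat\ell.
\label{stable}
\end{equation}

{\it Step 3. Additivity.} The pairs $E\subset F$ with $P(E)+P(F)\le w$ form a compact space, on which
\[
D(E,F)=\ell'(E)+\ell'(F)+\ell'(F\setminus E)
\]
is continuous. Suppose that the set $\{D=1\}$ is not empty. It is closed, so some pair $(E,F)$ minimizes $P(E)+P(F)$ on it.

This set is also open. If $E'$ were close to $E$ with $P(E')<P(E)$, then $(E'\cap F,E'\cup F)$ would be a nested pair close to $(E,F)$. By (\ref{sub}) it would have smaller total perimeter, and it would still have $D=1$. Hence $E$ is a local minimizer of perimeter. The pair $(E\cap F',E\cup F')$ shows the same for $F$.

Local minimizers in three dimensions have smooth boundaries \cite{maggi}, so $E$ and $F$ are stable. Since $E\subset F$, the strong maximum principle shows that their boundary components are equal or disjoint. Thus $F\setminus E$ is stable as well. Now (\ref{stable}) and Lemma 2(a) give $D(E,F)=0$, a contradiction. So $\ell'$ is a labelling of order $w$. \done

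Connectedness gives a bound on curvature that is independent of the number of necks.

\head{Corollary 4.} {\it For every metric of class $C^6$ there are a connected minimal surface $S$ and an integer $m\ge1$ with}
\begin{equation}
W=m\,\area(S),\qquad m\int_S\frac R2\ \le\ 16\pi.
\label{waist}
\end{equation}

\pf First let $g$ be generic, and let $S$ be the surface of Proposition 3, with genus $\gamma$, normal $\nu$ and second fundamental form $I\!I$. We use Hersch's argument, as in \cite{mn12}. There is a nonconstant conformal map $S\to S^2$ of degree $d\le(\gamma+3)/2$. After a M\"obius transformation, its three coordinates are orthogonal to the lowest Jacobi eigenfunction. The second variation of area is nonnegative on each of them. Summing gives $\int_S(\Ric_g(\nu,\nu)+|I\!I|^2)\le8\pi d$. By the Gauss equation and Gauss--Bonnet,
\[
\int_S\frac{R+|I\!I|^2}{2}\le8\pi d+4\pi(1-\gamma)\le16\pi.
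\]

A general $g$ is a $C^6$ limit of generic metrics, whose waists converge by Lemma 1(b). Their surfaces are connected and have bounded area and index. Apply Sharp's compactness theorem \cite{sharp}, with varying metrics as in \cite{mns}. A subsequence converges, as varifolds and in Hausdorff distance, to a connected minimal surface $S$ with some multiplicity $m$. Both relations in (\ref{waist}) pass to the limit. \done

I will call $S$ a {\it waist surface}.

\subsection{How does the Waist Change?}

The waist surface can jump from place to place as the metric varies. The next proof handles this by the method of Marques, Neves and Song \cite{mns}.

\head{Lemma 5.} {\it Let $g_\tau$ be a smooth path of metrics and $h=\frac12\partial_\tau g_\tau$. Let $\alpha(\tau)$ and $\beta(\tau)$ be smooth functions such that}
\begin{equation}
\beta\,\tr_\Pi h+\frac R2\ \ge\ \alpha
\label{plane}
\end{equation}
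{\it for every tangent two-plane $\Pi$. Then $W(\tau)=W(g_\tau)$ is locally Lipschitz, and $\beta W'\ge\alpha W-16\pi$ almost everywhere.}

\pf The Lipschitz property follows from Lemma 1(b). Work on an interval with compact closure. By White's theorem \cite{white}, the pairs $(\tilde g,S)$, with $\tilde g$ a $C^6$ metric and $S$ a connected $\tilde g$-minimal surface, form a separable $C^4$ Banach manifold. Its projection to $\tilde g$ is Fredholm of index zero, and the kernel of the differential is the space of Jacobi fields of $S$.

The map $(\tilde g,S,\tau)\mapsto\tilde g-g_\tau$ is therefore Fredholm of index one. By the Sard--Smale theorem it has regular values $e$ arbitrarily close to $0$. Put $\tilde g_\tau=g_\tau+e$ and $\tilde W(\tau)=W(\tilde g_\tau)$. The pairs $(\tau,S)$ with $S$ minimal for $\tilde g_\tau$ form a second countable one-dimensional manifold. By Sard's theorem, almost every $\tau$ is a regular value of its projection to $\tau$.

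The regular points are covered by countably many $C^1$ branches $S_i(\tau)$. By minimality their areas satisfy $A_i'=\int_{S_i}\tr_{S_i}h$. On each of the countably many sets $\{\tau:\tilde W=mA_i\}$, the derivatives of $\tilde W$ and $mA_i$ agree almost everywhere. So for almost every $\tau$ the pair $(S,m)$ of Corollary 4 satisfies
\[
\tilde W'=m\int_S\tr_S h .
\]

The path $\tilde g_\tau$ obeys (\ref{plane}) with $\alpha-\epsilon$ in place of $\alpha$, where $\epsilon\to0$ as $e\to0$. Integrating over $S$ and using (\ref{waist}) gives $\beta\tilde W'\ge(\alpha-\epsilon)\tilde W-16\pi$. As $e\to0$, $\tilde W$ converges uniformly to $W$. The inequality passes to the limit in the sense of distributions, and hence holds almost everywhere. \done

\section{Why does Vacuum Energy Win?}

Return now to spacetime. Let $\sigma$ be the traceless part of $k$. The Hamiltonian constraint reads
\begin{equation}
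\frac R2=\Lambda+8\pi G\rho+\frac{|k|^2-K^2}{2}
=\Lambda+8\pi G\rho+\frac{|\sigma|^2}{2}-\frac{K^2}{3}.
\label{ham}
\end{equation}
Following \cite{mir}, split $k$ along a plane $\Pi$ and its normal, and write $\kappa=\tr_\Pi k$. Then $|k|^2\ge(K-\kappa)^2+\kappa^2/2$, so
\begin{equation}
K\kappa+\frac R2\ \ge\ \Lambda+\frac34\kappa^2 .
\label{key}
\end{equation}
The matter density has been dropped because it has a favorable sign. This is why the amplitude of the fluctuations plays no role.

\subsection{Proof of the Friedmann Inequality}

Starting from $\Sigma$, move the slice by
\begin{equation}
\partial_\tau x=(K-c)\,n.
\label{flow}
\end{equation}
This is a parabolic equation, and the speed may have either sign. Write the spacetime metric as $-N^2dT^2+g_T$ on $\mathbb R\times M$ \cite{bs}, so that slices are graphs $T=u(x)$. Then $\Sigma_-$ is a stationary subsolution of (\ref{flow}) and $\Sigma_+$ is a stationary supersolution. By the maximum principle, the flow stays in the compact region between them. By the Appendix, it exists for all $\tau\ge0$.

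The metric induced on a graph is $g_u-N^2du^2\le g_u$. In the compact region this is bounded above by a fixed metric on $M$. By Lemma 1(a) and (b), the waist $W(\tau)$ of the moving slice is bounded.

On the other hand, along (\ref{flow}) we have $h=(K-c)k$, and (\ref{key}) gives
\begin{equation}
\tr_\Pi h+\frac R2\ \ge\ \Lambda+\frac34\kappa^2-c\kappa\ \ge\ \Lambda-\frac{c^2}{3}\ \equiv\ \Lambda_c.
\label{forced}
\end{equation}
Lemma 5 now yields
\begin{equation}
W'\ \ge\ \Lambda_cW-16\pi.
\label{growth}
\end{equation}
If (\ref{main}) failed, then $\Lambda_c>0$ and, by Lemma 1(c), $\Lambda_cW(0)>16\pi$. By (\ref{growth}) the waist would grow without bound. This contradiction proves Theorem 1. \done

\subsection{What Becomes of the Survivors?}

Take $c=0$, so that (\ref{flow}) is ordinary mean curvature flow. On the flat slices of de Sitter space the proper time is $\sqrt{3\Lambda}\,\tau$, and areas grow as $e^{2\Lambda\tau}$.

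\head{Theorem 2.} {\it If $W(0)>16\pi/\Lambda$, then as long as the flow exists}
\begin{equation}
W(\tau)-\frac{16\pi}{\Lambda}\ \ge\ \Big(W(0)-\frac{16\pi}{\Lambda}\Big)e^{\Lambda\tau}.
\label{exp}
\end{equation}
{\it Suppose in addition that the flow exists for all $\tau$ and that matter obeys the strong energy condition, $R_{\mu\nu}n^\mu n^\nu\ge-\Lambda$. Then $e^{-2\Lambda\tau}W(\tau)$ has a finite positive limit. The averages of $\rho$, $|\sigma|^2$ and $|K^2-3\Lambda|$ over the waist surface are $O(e^{-2\Lambda\tau})$.}

\medskip
Long-time existence is discussed in \cite{ks,mir,csv}, where the flow from an expanding slice is shown to avoid crushing singularities.

\pf Inequality (\ref{exp}) is the integral of (\ref{growth}), whose derivation did not use $\Sigma_\pm$. For the rest, start from
\[
(\partial_\tau-\Delta)K=-K\,(|k|^2+R_{\mu\nu}n^\mu n^\nu).
\]
It implies $(\partial_\tau-\Delta)K^2\le-\frac23K^2(K^2-3\Lambda)$. By the maximum principle,
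\[
K^2\le3\Lambda(1+\eta),\qquad \eta=\eta_0e^{-2\Lambda\tau},
\]
with $\eta_0\ge0$ fixed by the initial slice. For $|\beta|\le1$, (\ref{key}) then gives
\[
\beta K\kappa+\frac R2\ \ge\ \Lambda-\frac{(1-\beta)^2K^2}{3}\ \ge\ \Lambda(2\beta-\beta^2-4\eta).
\]
By Lemma 5,
\[
\beta\Big(\frac{W'}{W}-2\Lambda\Big)\ \ge\ -\Lambda\beta^2-4\Lambda\eta-\frac{16\pi}{W}.
\]
Use this once with $\beta=e^{-\Lambda\tau/2}$ and once with $\beta=-e^{-\Lambda\tau/2}$. By (\ref{exp}) the right side is $O(e^{-\Lambda\tau})$, so $|W'/W-2\Lambda|=O(e^{-\Lambda\tau/2})$. This is integrable, and therefore $\log W-2\Lambda\tau$ converges.

Finally, average (\ref{ham}) over the waist surface and use (\ref{waist}):
\[
\Big\langle 8\pi G\rho+\frac{|\sigma|^2}{2}+\frac{3\Lambda(1+\eta)-K^2}{3}\Big\rangle\ \le\ \frac{16\pi}{W}+\Lambda\eta=O(e^{-2\Lambda\tau}).
\]
Each of the three terms on the left is nonnegative, and the last claim follows. \done

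To summarize: vacuum energy enlarges the waist at a rate of at least $\Lambda W$. Spatial curvature can take back no more than $16\pi$, whatever the matter is doing. Once the first term exceeds the second, it does so from then on.

\section{Can the Threshold be Lowered?}

It can be lowered by at most a quarter.

\head{Theorem 3.} {\it (a) For every $\A<12\pi/\Lambda$ there is a terminal universe that obeys (\ref{wec}), begins with a big bang and contains a patch of size $\A$. It can be taken homogeneous and isotropic.

(b) In Theorem 1, suppose that spacetime has an isometric involution $\iota$ which preserves the time orientation, acts on $\Sigma$ as the antipodal map, and preserves $\mu$. Then (\ref{main}) holds with $12\pi$ in place of $16\pi$.}

\pf (a) For a closed Friedmann universe with a fluid $p=q\rho$, $q\ge0$,
\[
\dot a^2=f(a)\equiv-1+\frac{\Lambda a^2}{3}+\frac{B}{a^{1+3q}}.
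\]
Put $\A=4\pi a_m^2$. Since $\Lambda a_m^2<3$, we can choose $B>0$ with $f(a_m)=0$. Then $f'(a_m)<0$ exactly when
\begin{equation}
\Lambda\A<4\pi\,\frac{1+3q}{1+q},
\label{frw}
\end{equation}
which holds for large $q$. As $f$ is convex, it is positive on $(0,a_m)$. The universe expands from $a=0$ to $a_m$ and returns to $a=0$.

(b) By uniqueness, the flow (\ref{flow}) is invariant under $\iota$. Let $W_2(\tau)$ be twice the least area of an embedded projective plane in the quotient slice $\mathbb{RP}^3$. Bray, Brendle, Eichmair and Neves \cite[Props.~5--7]{bben} showed that a minimizer $S$ exists and that $\int_SR/2\le6\pi$.

The lift of $S$ is a sphere whose two sides are exchanged by $\iota$. At $\tau=0$ each side has measure $1/2$, so (\ref{patch}) gives $W_2(0)\ge\A$. The function $W_2$ is locally Lipschitz. At any given time it is touched from above by twice the area of that time's minimizer, held fixed. Hence, by (\ref{forced}), almost everywhere
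\[
W_2'=2\int_S\tr_Sh\ \ge\ \Lambda_cW_2-12\pi.
\]
If spacetime is split using the invariant time function $T+T\circ\iota$, the upper bound on the metric in Sec.~4.1 descends to the quotient. So $W_2$ is bounded, and we conclude as before. \done

For antipodally symmetric fluctuations of any amplitude, the exact threshold is thus the area $12\pi/\Lambda$ of the de Sitter horizon. Without symmetry the best constant lies between $12\pi$ and $16\pi$, and I have not determined it. The loss occurs in Corollary 4, and only for waist surfaces of odd genus. If one also imposes the dominant energy condition, (\ref{frw}) with $q=1$ shows that the constant is still at least $8\pi$.

\section{Thoughts on the Selection of the Initial Conditions}

The preference for high vacuum energy proposed in \cite{mh} has an exact nonlinear counterpart. Among expanding closed universes born with a patch of size $\A$, all those with $\Lambda>16\pi/\A$ survive, while terminal ones occur for every $\Lambda<12\pi/\A$. In terms of the de Sitter entropy $S_{dS}=3\pi/G\Lambda$, condition (\ref{rule}) reads
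\[
\frac{\A}{4G}>\frac43\,S_{dS}.
\]
The de Sitter horizon sets the dividing line, as anticipated in \cite{mh}. The quantity to compare with it, however, is the size of the patch. Above the threshold no amount of positive energy in the fluctuations makes the universe terminal. On a landscape, an expanding universe with a patch of size $\A$ can be terminal only if the potential somewhere falls to $2/(G\A)$ or below.

These are theorems of classical gravity. They apply to each decohered branch of a wavefunction that obeys (\ref{wec}), and they do not assign weights to the branches. Survival means the absence of a global recollapse, which is weaker than geodesic completeness. A patch below the threshold need not be terminal, since it may grow past the threshold later. Within these limits, a theory of creation does not have to produce a smooth universe in order to produce one that escapes a crunch. It is enough to produce an expanding universe with one patch a few de Sitter radii across.

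\section{Appendix: The Flow Stays Spacelike}

A solution of (\ref{flow}) that remains in a compact region exists for all $\tau\ge0$. The estimate behind this is due to Gerhardt, following Ecker and Huisken \cite{ger}. I repeat it to make clear that it needs no energy condition and no sign for $K-c$.

Shift $T$ so that $T\ge0$ on the region. Let $u$ be the restriction of $T$ to the slice, let $v=dT(n)$, and let $e_i$ be an orthonormal tangent frame. Then $v$ has a positive lower bound, $v^2-|\nabla u|^2$ is positive and bounded, and $n$ and $e_i$ have components $O(v)$ in a fixed frame. With $\bar\nabla$ the spacetime connection,
\[
\nabla_i\nabla_ju=\bar\nabla^2T(e_i,e_j)+k_{ij}v,\qquad
\nabla_iv=\bar\nabla^2T(e_i,n)+k_{ij}\nabla_ju .
\]
Also $\partial_\tau u=(K-c)v$ and $\partial_\tau n=\nabla K$. In $(\partial_\tau-\Delta)v$ the terms containing $\nabla K$ cancel by the Codazzi equation, and we obtain
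\[
(\partial_\tau-\Delta)u=O(v^2),\qquad
(\partial_\tau-\Delta)v=-|k|^2v+O(|k|v^2+v^3).
\]

Let $\psi(u)=e^{Lu}$ with $L\ge1$. Suppose that, over a closed time interval, $\log v+\psi(u)$ attains its maximum at a positive time, at a point where $v$ is so large that $|\nabla u|^2\ge v^2/2$. There $\nabla v=-v\psi'\nabla u$, and
\[
0\le-|k|^2+C|k|v+\Big(C\psi'+\psi'^2-\frac{\psi''}{2}\Big)v^2 ,
\]
with $C$ independent of $L$ and $\tau$. Contracting the formula for $\nabla v$ with $\nabla u$ gives $|k|\ge(\psi'-C)v$, after enlarging $C$. If $L\ge2C$, it follows that $|k|^2-C|k|v\ge(\psi'^2-3C\psi')v^2$. Hence $\psi''\le8C\psi'$, which is false for $L>8C$.

So $v$ is bounded uniformly in time. The graph equation for $u$ is then a uniformly parabolic quasilinear equation with bounded gradient. The standard H\"older and Schauder estimates \cite{lsu} continue the solution for all $\tau$.

\end{document}
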